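# Poisson Pencils and Separation of Variables near Singular Fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bihamiltonian criterion for separation of variables takes a Poisson pencil as input. We ask when such a pencil exists near a compact nondegenerate singular fibre of a real-analytic integrable system. If the fibre has no focus-focus points and satisfies the non-splitting condition, we construct one, in any dimension and rank. Without non-splitting, a fibre through an equilibrium and free of focus-focus points is separable on a finite covering exactly when its two-dimensional orbits are quadrilaterals. In two degrees of freedom, a focus-focus fibre is separable exactly when it comes from a holomorphic elliptic fibration. The pinched torus of the spherical pendulum does not.

## 1 Introduction

Let $H=(H_1,\dots,H_n)$ be an integrable system on a symplectic manifold $(M,\omega)$ of dimension $2n$, with Poisson tensor $P$. In the sense of Jacobi and Sklyanin [Sk], canonical coordinates $(X_i,Y_i)$ separate the system if its level sets are cut out by relations

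$$\Phi_i(X_i,Y_i;H_1,\dots,H_n)=0,\qquad i=1,\dots,n,\qquad \det\big(\partial\Phi_i/\partial H_j\big)\ne0. \tag{1.1}$$

Falqui [Fa, Theorems 3.1 and 3.2], building on [FP], characterizes this property by a second Poisson tensor $P'$ compatible with $P$. Where $N=P'P^{-1}$ has $n$ distinct eigenvalues, it is diagonal in suitable canonical coordinates, called Darboux–Nijenhuis (DN) coordinates. At regular points of $H$, these separate the system if and only if $\{H_i,H_j\}'=0$ for all $i,j$.

That criterion does not say whether $P'$ exists. Action-angle variables supply one near a Liouville torus, and Vey's normal form [Ve] supplies one near a single nondegenerate singular point. The first substantial case is therefore the following.

*Which singular fibres have a neighbourhood on which the system can be separated?*

Throughout, $M$, $\omega$ and $H$ are real-analytic, and $\Lambda$ is a compact connected component of $H^{-1}(0)$ whose singular points are all nondegenerate.

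**Definition 1.1.** The system is *separable near $\Lambda$* if a neighbourhood of $\Lambda$ carries a $C^\infty$ Poisson tensor $P'$, compatible with $P$, such that $\{H_i,H_j\}'=0$ and $N$ has $n$ distinct, possibly non-real, eigenvalues at every point. It is *virtually separable* if this holds on a finite covering of a neighbourhood of $\Lambda$.

Suppose that $\Lambda$ has no focus-focus points. Then a torus $T$ acts near $\Lambda$, and each orbit of the Hamiltonian $\mathbb R^n$-action in $\Lambda$ is, modulo $T$, a vector space. We call its dimension the *height* of the orbit. An orbit of height two is, modulo $T$, the interior of a polygon whose corners are compact orbits (Definition 2.5). Put $k=n-\dim T$.

The *non-splitting condition* [Z1], [KO, Definition 1.10] requires that the bifurcation diagram of a neighbourhood of $\Lambda$ coincide with that of a neighbourhood of each compact orbit in $\Lambda$.

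**Theorem 1.2.** *Let $\Lambda$ have no focus-focus points, and let every orbit of height two be a quadrilateral. Then the system is separable on a covering of degree at most $k!$. The tensor $P'$ is analytic, and the eigenvalues of $N$ are real and functionally independent on a dense open set. Near every point of the fibre, singular or not, there are analytic DN coordinates and analytic relations (1.1).*

*Under the non-splitting condition, the quadrilateral hypothesis holds automatically and no covering is needed.*

**Theorem 1.3.** *Let $\Lambda$ contain a point where $dH=0$, and no focus-focus points. The system is virtually separable near $\Lambda$ if and only if every two-dimensional orbit in $\Lambda$ is a quadrilateral.*

**Theorem 1.4.** *Let $n=2$, and let $\Lambda$ contain a focus-focus point. The following are equivalent.*

1. *The system is virtually separable near $\Lambda$.*
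2. *It is separable near $\Lambda$, with analytic $P'$.*
3. *Near $\Lambda$, for suitable complex structures on $M$ and on the base, $\omega$ is the real part of a holomorphic symplectic form and $H$ is holomorphic.*
4. *All singular points of $\Lambda$ are focus-focus, their normal-form coordinates $z_j$ on the base coincide, and the regularized action $S$ is harmonic in this coordinate.*

The $z_j$ and $S$ are defined in Section 3.3. With one pinch point, the Taylor series of $S$ is Vũ Ngọc's invariant [VN].

For $n=2$, the three theorems decide virtual separability for every nondegenerate fibre. We do not treat focus-focus fibres for $n>2$, and we do not claim that the quadrilateral condition is necessary for fibres without an equilibrium.

The closest earlier result is Zung's theorem [Z1], surveyed in [Z2]: a non-splitting singularity is *topologically* an almost direct product of elementary ones. It is not symplectically such a product in general (see [Z1, DV]), and with focus-focus components not even smoothly [BI2]. Theorem 1.2 gives a decomposition that does respect $\omega$. The form splits into area forms on surfaces, and every fibre is locally a product of curves, but each curve depends on all the constants of motion. For hyperbolic fibres of rank one with $n=2$, a product description of $\omega$ is in [CV].

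Singularities of systems with a *given* separation or pencil are studied in [BZ, BI1, Ak], and [Ma] gives criteria relative to a given splitting. Near a regular torus, Haantjes structures are constructed in [TT]. The stronger demand that a specified vector field be bihamiltonian is already obstructed there [Fe, BB]. To our knowledge, the existence problem near a singular fibre has not been solved before.

Section 2 describes nondegenerate fibres by a finite family of charts. Section 3 proves the three theorems, and Section 4 gives examples.

## 2 Some facts in the geometry of nondegenerate fibres

We shrink $M$ to a connected saturated neighbourhood of $\Lambda$ and use the convention $\iota_{X_f}\omega=-df$. The coordinates on the base are $a=(a_1,\dots,a_n)$, and $V=T_0^*\mathbb R^n$. Differentials regarded as elements of $V$ are taken at $0$.

For $\xi\in V$, let $\exp(\xi)$ be the time-one flow of $\sum\xi_jH_j$. Let $\mathcal O$ be the space of analytic germs on the base vanishing at $0$. For $f\in\mathcal O$, let $\varphi_f$ be the time-one flow of $f\circ H$.

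Let $\psi$ be a map into $M$, put $a=H\circ\psi$, and let $\eta_1,\dots,\eta_n$ be functions on its domain. Identify them with the form $\eta=\sum\eta_j\,da_j$. Differentiation gives

$$(\exp(\eta)\psi)^*\omega=\psi^*\omega-d\eta. \tag{2.1}$$

Our main input is Vey's theorem ([Ve]; for any rank, [KO, Theorem 1.4(a)]). At each $m\in\Lambda$ there are an analytic symplectic germ $\psi:(\mathbb R^{2n},0,\sum dy_i\wedge dx_i)\to(M,m,\omega)$ and coordinates $F_1,\dots,F_n\in\mathcal O$ such that $F\circ H\circ\psi=q$. Each $q_i$ is *hyperbolic* ($x_iy_i$), *elliptic* ($\frac12(x_i^2+y_i^2)$), *regular* ($y_i$), or part of a focus-focus pair. We call $\psi$ a *normal form* at $m$.

It follows that the orbits in $\Lambda$ are the connected components of the submanifolds on which $dH$ has a given rank. They are finite in number, and the closure of each contains a compact one.

Until Section 3.2 we assume that there are no focus-focus points. The hyperbolic and elliptic $F_i$ are called the *Vey functions* at $m$.

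### 2.1 Normal forms and the torus action

The next two lemmas are known in substance [Z1, MZ, KO]. We prove them in the form we need.

**Lemma 2.1.**

(i) *The Vey functions at $m$ are unique up to order and the signs of the hyperbolic ones.*

(ii) *Two normal forms at $m$ with the same $F$ satisfy $\psi'=\varphi_f\psi E$. Here $E$ is a product of half-turns of hyperbolic planes, and $df(0)$ is a combination of the differentials of the Vey functions.*

(iii) *The regular $F_l$ may be replaced by any functions completing the Vey functions to a coordinate system. This can be done without changing $\psi$ on the slice where the regular $x_l$ vanish, parametrized by the singular coordinates and $a$.*

**Proof.** Let $\zeta_j^\pm$ be $x_j,y_j$ in a hyperbolic plane, and $(x_j\pm\mathrm iy_j)/\sqrt2$ in an elliptic one. The flows of the $q_j$ rescale $\zeta_j^\pm$ by reciprocal factors and translate the regular $x_l$.

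(i) A Vey function of one normal form is a function $g(q)$ in another. Its complexified flow fixes the origin and has period $2\pi\mathrm i$ or $2\pi$. So $\partial g/\partial q_l=0$ for regular $l$, and the other derivatives lie in a discrete set. Hence $g$ is linear in the singular $q_j$. Its Hessian has rank two, so only one $q_j$ occurs. The eigenvalues of its linearized flow, and positivity in the elliptic case, fix the type and the coefficient.

(ii) The map $\psi^{-1}\psi'$ commutes with the flows of the $q_j$. Its Taylor expansion therefore has the form $\zeta_j^\pm\mapsto\alpha_j(q)^{\pm1}\zeta_j^\pm$, $x_l\mapsto x_l+t_l(q)$, with $t_l(0)=0$. Up to half-turns, it is the joint flow for times $t(q)$. By (2.1) the form $\sum t_j\,dq_j$ is closed, and we take $f$ to be its primitive.

(iii) Extend $\psi$ from the slice by the flows of the new functions. The extension is symplectic by (2.1). $\square$

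By (i), the Vey functions are constant along orbits, and the elliptic ones are the same throughout $\Lambda$.

Let $\Pi$ be the group of $f\in\mathcal O$ such that $\varphi_f$ is the identity near one point of $\Lambda$, and hence, by analyticity, near all of them. It contains the elliptic Vey functions multiplied by $2\pi$. A fixed normal form shows that $f\in\Pi$ vanishes if $df(0)$ is small. So $f\mapsto df(0)$ embeds $\Pi$ as a discrete subgroup of $V$. Put $\mathfrak t=\mathbb R\Pi$ and $T=\mathfrak t/\Pi$.

**Lemma 2.2.** *Let $F_1,\dots,F_h$ be the hyperbolic Vey functions of an orbit $O$. The sum*
$$V_O=d\mathfrak t\oplus\langle dF_1,\dots,dF_h\rangle$$
*is direct and contains the stabilizer of $O$. Hence $O/T\cong V/V_O$, and $O$ has height $k-h$.*

**Proof.** A nonzero $\xi\in\langle dF_1,\dots,dF_h\rangle$ fixes $m\in O$, and its flow attracts another point of $\Lambda$ to $m$. Since $T$ preserves a Riemannian metric, $\xi\notin d\mathfrak t$.

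If $\exp(\xi)m=m$, Lemma 2.1(ii) gives $\exp(\xi)\psi=\varphi_f\psi E$. As $E^2=1$, we have $2(\xi\cdot a-f)\in\Pi$, and so $\xi\in V_O$. $\square$

### 2.2 Charts and fans

Fix a basis $I_{k+1},\dots,I_n$ of $\mathfrak t$ containing the elliptic Vey functions. Each point of a compact orbit has a normal form with $F=(F_1,\dots,F_k,I_{k+1},\dots,I_n)$, where $F_1,\dots,F_k$ are hyperbolic.

The flows extend this normal form to a local symplectomorphism $\psi:\{|q|<\epsilon\}\to M$. The extension is well defined because a joint trajectory meets a small box in a convex set of times. We call the germ of $\psi$ along $L=q^{-1}(0)$ a *chart*. By analyticity, two charts that agree near one point are equal.

Let $R(x,y)=(-y,x)$. Let $W$ be the finite group generated by the quarter-turns $R_i$ and the permutations of the $k$ hyperbolic planes. It acts on charts by composition, and we write $\rho_i\psi=\psi R_i$. The charts $\varphi_f\psi$, $f\in\mathcal O$, form the *class* of $\psi$. By Lemma 2.1, the set $\mathcal V$ of classes is finite.

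On $\{x_i>0\}$ we label points by $(s,\hat z,a)$. Here $s=\log x_i$, $\hat z$ lists the coordinates of the other planes, and $a=F^{-1}(q)$.

**Lemma 2.3.** *For each chart $\psi$ and each $i\le k$ there is a unique chart $\psi'=\tau_i\psi$ such that*
$$F'_j=F_j\quad(j\ne i),\qquad \frac{\partial F_i'}{\partial F_i}(0)<0,\qquad \psi'(0,\hat z,a)=\psi(0,\hat z,a).$$
*It satisfies*
$$\psi'(-s,\hat z,a)=\exp\big(-s\,d(F_i+F_i')\big)\,\psi(s,\hat z,a). \tag{2.2}$$
*The operation $\tau_i$ is an involution and commutes with every $\varphi_f$ and with $\rho_j$, $j\neq i$. Permutations of the planes permute the $\tau_i$.*

**Proof.** The curve $\psi(s,0,0)$ parametrizes $O/T\cong\mathbb R$ for an orbit $O$ of height one. As $s\to+\infty$ it leaves every compact subset of $O$, so it accumulates at a point of height zero. In a chart $\psi'$ centred there, a subsequence lies, modulo $T$, on one half-axis. Using $W$, make this the positive $x_i$-axis.

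The two half-axes orient $O/T$ oppositely, so $dF_i'$ is a negative multiple of $dF_i$ modulo $V_O$. Using $W$, Lemma 2.1(i) and a flow, we arrange that $F_j'=F_j$ for $j\ne i$ and that $\psi'(0,0,0)=\psi(0,0,0)$. Parts (iii) and (ii) of Lemma 2.1, applied at this point, make the two charts agree on $s=0$ after $\psi'$ is composed with a flow and half-turns in the other planes. Formula (2.2) follows by applying the flows.

For uniqueness, the centre of $\psi'$ lies on the limit orbit of $T\psi(s,0,0)$ as $s\to+\infty$. So $F_i'$ is determined by Lemma 2.1(i) and the sign condition, and (2.2) then determines $\psi'$. The remaining assertions follow from uniqueness. $\square$

For $J\subset\{1,\dots,k\}$, let $e_J\in L$ have $x_j=1$ for $j\in J$ and all other coordinates zero. A chart is *adapted* to an orbit $O$ of height $|J|$ if $\psi(e_J)\in O$. Adapted charts exist, because $\overline O$ contains a compact orbit. Each defines a simplicial cone $C_\psi\subset V/V_O$, spanned by the $dF_j$ with $j\in J$.

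The next lemma is a version of the complete fans of Zung and Minh [ZM].

**Lemma 2.4.**

(i) *If the interiors of $C_\psi$ and $C_{\psi'}$ meet, then $\psi'=\varphi_f\psi w$ for some $w\in W$ fixing $e_J$.*

(ii) *The cones of the charts obtained from $\psi$ by the operations $\tau_j$, $j\in J$, cover $V/V_O$.*

**Proof.** (i) Let $\xi$ be interior to both cones, and let $m\in O$. As $t\to-\infty$, the set $T\exp(t\xi)m$ tends to the orbit of the centre of each chart. So $F'$ is a signed permutation of $F$.

The functions with index in $\{1,\dots,k\}\setminus J$ are the hyperbolic Vey functions of $O$, so the permutation preserves $J$. The signs on $J$ are positive, since the interiors meet. Arrange that $F'=F$ and $\psi'(e_J)=\psi(e_J)$, and apply Lemma 2.1(ii) at that point.

(ii) There are finitely many cones. By Lemma 2.3, each facet of one is a facet of another lying on the opposite side. The boundary of their union therefore has codimension at least two, so the union is the whole space. $\square$

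**Definition 2.5.** An orbit of height two is a *$p$-gon* if it has $p$ distinct cones. Necessarily $p\ge3$. The cones correspond to the corners of the orbit.

**Corollary 2.6.** *If all orbits of height two are quadrilaterals, the $\tau_i$ commute. Under the non-splitting condition they are all quadrilaterals, and $\tau_i$ preserves the line $\mathbb R\,dF_i$.*

**Proof.** Applying $\tau_i$ and $\tau_j$ alternately moves around the fan of the orbit of $\psi(e_{\{i,j\}})$. If the fan has four cones, then $(\tau_j\tau_i)^2\psi$ has the same rays as $\psi$, in the same order. By Lemma 2.4(i) it has the same $F$. It agrees with $\psi$ on $\{x_i=x_j=1\}$, hence everywhere.

Under non-splitting, all compact orbits have the same hypersurfaces $\{F_i=0\}$, and so the same $k$ lines $\mathbb R\,dF_i$. Since $\tau_i$ fixes the other $F_j$, it replaces $dF_i$ by a negative multiple. Each two-dimensional fan then consists of four quadrants. $\square$

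## 3 The separability conditions

### 3.1 Construction of the pencil

Assume that all orbits of height two are quadrilaterals. We write $F^v$ for the functions of a class $v\in\mathcal V$.

We first choose charts so that the gluing in direction $i$ does not depend on the other directions. The argument is a discrete Bochner identity, in the spirit of Garland's method [Ga].

**Lemma 3.1.** *There are a $W$-invariant family of charts, called* good, *meeting each class in one $T$-orbit, and functions $c_i^v\in\mathcal O$, with the following properties. If $\psi$ is good of class $v$, then $\varphi_{c_i^v}\tau_i\psi$ is good. Moreover,*
$$c_i^{\tau_iv}=-c_i^v,\qquad c_i^{\tau_jv}=c_i^{\rho_jv}=c_i^v\quad(j\ne i),$$
*and permutations of the planes permute the $c_i$.*

**Proof.** A complement $\mathcal C$ of $\mathfrak t$ in $\mathcal O$ acts simply transitively on the $T$-orbits in each class. Choose one $T$-orbit in each class, and average the choice over $W$. This defines functions $c_i:\mathcal V\to\mathcal C$ with all the stated properties except $c_i\circ\tau_j=c_i$. Since $\tau_i$ and $\tau_j$ commute,

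$$c_i-c_i\circ\tau_j=c_j-c_j\circ\tau_i. \tag{3.1}$$

Put a Euclidean product on the finite-dimensional span of the $c_i^v$. For functions on $\mathcal V$ with values in this span, set $(f,g)=\sum_v\langle f^v,g^v\rangle$.

Changing the choice by a $W$-invariant function $b$ replaces $c_i$ by $c_i+b\circ\tau_i-b$. Choose $b$ to minimize $\sum\|c_i\|^2$. At the minimum, $\sum c_i$ is orthogonal to every $W$-invariant function. Its $W$-average is $\sum\bar c_i$, where $\bar c_i$ is the average of $c_i$ over $\rho_i$. Hence $\sum\bar c_i=0$.

Let $i\ne j$. Invariance under the quarter-turns gives $(\bar c_i,\bar c_j)=(c_i,c_j)$. Since $c_i$ is odd under $\tau_i$ and $c_j$ is odd under $\tau_j$,
$$(c_i,c_j)=\tfrac14\big(c_i-c_i\circ\tau_j,\;c_j-c_j\circ\tau_i\big).$$
Using (3.1), we obtain
$$0=\Big\|\sum_i\bar c_i\Big\|^2=\sum_i\|\bar c_i\|^2+\frac14\sum_{i\ne j}\|c_i-c_i\circ\tau_j\|^2 .$$
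Thus $c_i\circ\tau_j=c_i$. $\square$

Let $K_i^v\subset V$ be the closed $\epsilon$-neighbourhood of the segment joining $dF_i^v$ to $-dF_i^{\tau_iv}$. For small $\epsilon$,

$$\det(\xi_1,\dots,\xi_k,dI_{k+1},\dots,dI_n)\ne0\qquad\text{whenever }\xi_i\in K_i^v. \tag{3.2}$$

Indeed, at a vertex of the product of the segments this determinant equals $(-1)^{|J|}\det dF^{\tau_Jv}$, where $\tau_J=\prod_{j\in J}\tau_j$. Each $\tau_j$ reverses the sign of $\det dF$, so these values all have one sign. Multilinearity gives (3.2).

Put $u_i^v=F_i^v+F_i^{\tau_iv}$. For $x>0$ and $X>0$ define
$$\Theta_i^v(x,y,a)=\big(1/x,\;x\,u_i^v(a)-x^2y,\;a\big),\qquad \Theta_0(X,Y)=(1/X,\,-X^2Y).$$
In the coordinates $s=\log x$ and $xy$, the map $\Theta^v_i$ is $(s,xy)\mapsto(-s,\,u_i^v-xy)$.

**Lemma 3.2.** *Near the cross $\{xy=0,\ a=0\}\subset\mathbb R^2\times\mathbb R^n$ there are analytic forms $\eta_i^v=\sum_j\eta^v_{ij}(x,y,a)\,da_j$ and analytic maps $r_i^v$ to $\mathbb R^2$ with the following properties.*

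(a) *Both are unchanged by $\rho_j$ and $\tau_j$ for $j\ne i$, and are permuted with the planes. Also $\eta_i^{\rho_iv}=R^*\eta_i^v$.*

(b) *For $x>0$, $\ \eta_i^v-(\Theta_i^v)^*\eta_i^{\tau_iv}=dc_i^v-s\,du_i^v$.*

(c) *The curve $\gamma_i^v(s)=s\,dF_i^v+\eta_i^v(e^s,0,0)$ in $V$ has its velocity in $K_i^v$.*

(d) *$dy\wedge dx-d\eta_i^v=(r_i^v)^*(dY\wedge dX)$, and $r_i^v$ is the identity for $a=0$. Moreover, $R\,r_i^{\rho_iv}=r_i^vR$ and $r_i^{\tau_iv}\Theta_i^v=\Theta_0\,r_i^v$.*

**Proof.** By symmetry we treat $i=1$ and omit the index. Let $G$ be the finite group of permutations of $\mathcal V$ generated by the $\rho_j,\tau_j$ with $j>1$ and by the permutations of the planes $2,\dots,k$. It commutes with $\rho$ and $\tau$. It leaves $F^v$ unchanged, and also $c^v$ by Lemma 3.1.

*A smooth solution of (a)–(c).* Choose a smooth $\chi:\mathbb R\to[0,1]$ that vanishes for $s\le-1$ and satisfies $\chi(s)+\chi(-s)=1$. Put $\beta(s)=\int_{-\infty}^s\chi$, so that $\beta(s)-\beta(-s)=s$. Near the positive $x$-axis, set
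$$\eta^v=\chi(\delta s)\,dc^v-\beta(s)\,du^v.$$
This form vanishes for small $x$. Extend it by zero near the origin, and to the other half-axes by (a). Then (b) holds, and the velocity in (c) is
$$(1-\chi(s))\,dF^v-\chi(s)\,dF^{\tau v}+O(\delta).$$
For small $\delta$ it lies in the interior of $K^v$.

*An analytic solution.* Let $\rho$ and $\tau$ act on $\mathcal V\times\mathbb Z_4\times\mathbb Z_2$, adding $1$ to the second and third entries respectively. Both actions are free. For each element $g$ of this set, with first entry $v$, take the piece
$$U_g=\{|x|,|y|<2,\ \ |xy-F^v(a)|<\delta',\ \ |a|<\delta'\},$$
with $\delta'$ small. Identify $U_{\rho g}$ with $U_g$ by $R$. Glue the arm $x>1/2$ of $U_g$ to that of $U_{\tau g}$ by $\Theta^v$. The four arms of a piece are disjoint, so the result is a Hausdorff analytic manifold, a thickening of a finite graph.

Condition (b) and the condition on $R$ in (a) define an analytic principal $\mathbb R^n$-bundle over this manifold. The smooth solution is a section of it. By the theorems of Cartan and Grauert [Ca, Gr], such a bundle is analytically trivial, and smooth sections can be $C^1$-approximated on compact sets by analytic ones.

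Since $\partial_s=x\partial_x$, a close approximation along the graph preserves (c) for $s\le0$. Now average over $\mathbb Z_4\times\mathbb Z_2$ and over $G$. The equations are affine and $K^v$ is convex, so we obtain analytic forms $\eta^v$ satisfying (a) and (b), and (c) for $s\le0$. The equations extend these forms along the whole cross. By (b) we have $\dot\gamma^v(s)=-\dot\gamma^{\tau v}(-s)$, which gives (c) for $s\geq0$.

*Straightening.* Put $\sigma^v=dy\wedge dx-d\eta^v$. Since $dy\wedge dx=d(xy)\wedge ds$, conditions (a) and (b) give
$$R^*\sigma^v=\sigma^{\rho v},\qquad (\Theta^v)^*\sigma^{\tau v}=\sigma^v.$$
The form $\sigma^v$ is closed, and nondegenerate on the planes $a=\text{const}$. As in the theory of coupling forms [GLS], their $\sigma^v$-orthogonal complements define a connection. Let $Z_j$ be the horizontal lift of $\partial/\partial a_j$. Then $\iota_{Z_j}\sigma^v=\sum_l\sigma_{jl}\,da_l$ for some functions $\sigma_{jl}$.

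Let $h_t$, $0\le t\le1$, be parallel transport along the ray from $a$ to $ta$. It is analytic near the cross. Put $r^v=h_0$. The homotopy formula gives
$$\sigma^v-(r^v)^*(dY\wedge dX)=d\alpha^v,\qquad \alpha^v=\sum_{j,l}\Big(\int_0^1t\,a_j\,\sigma_{jl}\circ h_t\,dt\Big)da_l .$$
The construction is canonical, so it commutes with $R$, $\Theta^v$ and $G$. The coefficients of $\alpha^v$ vanish at $a=0$. Replacing $\eta^v$ by $\eta^v+\alpha^v$ therefore preserves (a)–(c) and gives (d). $\square$

**Proof of Theorem 1.2.** Write $z_i=(x_i,y_i)$ and $a=(F^v)^{-1}(q(z))$. For a good chart $\psi$ of class $v$, define near $L$
$$\Psi(z)=\exp\Big(\sum_{i\le k}\eta_i^v(z_i,a)\Big)\psi(z),$$
$$\pi(z)=\big(r_1^v(z_1,a),\dots,r_k^v(z_k,a),z_{k+1},\dots,z_n\big).$$
By (2.1) and (d),
$$\Psi^*\omega=\pi^*\sum_i dY_i\wedge dX_i. \tag{3.3}$$

*Step 1: $\Psi$ is a local diffeomorphism along $L$.* Using $W$, it suffices to consider the orbit of $e_J$ in $L$. It is mapped $T$-equivariantly into an orbit $O$. Modulo $T$, the map is
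$$\mathbb R^J\to V/V_O,\qquad s\mapsto\sum_{i\in J}\gamma_i^v(s_i)+\text{const}.$$
By (c), the difference of its values at $s$ and $s'$ is $\sum(s_i-s_i')\xi_i$ with $\xi_i\in K_i^v$. By (3.2) and compactness, the map is a bi-Lipschitz local diffeomorphism, and hence a diffeomorphism.

At a point $z$ of the orbit, $d\Psi$ differs from the differential of $\exp(\xi)\psi$, for a constant $\xi$, by a map with values in $TO$. So $d\Psi$ is invertible both along the orbit and on its normal space. We also see that every point of $\Lambda$ equals $\Psi(z)$ for some good chart and some $z\in L$.

*Step 2: separation relations.* By (3.3), $(X,Y)=\pi\circ\Psi^{-1}$ is a system of analytic canonical coordinates near $\Psi(z)$. Set
$$\Phi_i(X_i,Y_i;a)=q_i\big(r_i^v(\cdot,a)^{-1}(X_i,Y_i)\big)-F_i^v(a)\qquad(i\le k),$$
$$\Phi_l(X_l,Y_l;a)=q_l(X_l,Y_l)-I_l(a)\qquad(l>k).$$
Apply the maps $r_i^v(\cdot,a)$ to $z$, keeping $a$ fixed. This local diffeomorphism carries the regular level set $\{q(z)=F^v(a)\}$ to $\{\Phi=0\}$. The latter is therefore a regular level set, and it is the graph of $H$ in the coordinates $(X,Y)$. Hence $\partial\Phi/\partial a$ is invertible, and (1.1) holds.

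*Step 3: changes of coordinates.* Consider two kinds of moves on pairs $(\psi,z)$, with $\psi$ good and $z\in L$.

- Replace the pair by $(\psi w,w^{-1}z)$, where $w$ is an element of $W$, a translation of the regular $x_l$, or a rotation of the elliptic planes.
- If $x_i>0$, replace $\psi$ by $\varphi_{c_i^v}\tau_i\psi$ and $x_i$ by $1/x_i$.

By (2.2) and Lemma 3.2, both moves preserve the point $\Psi(z)$. The first changes the coordinates $(X,Y)$ by $w^{-1}$. The second changes $(X_i,Y_i)$ by $\Theta_0$ and leaves the other pairs alone.

We claim that two pairs with $\Psi(z)=\Psi'(z')$ are joined by moves. First move $z$ and $z'$ into the orbit of the same $e_J$, with their regular coordinates equal to zero. By Lemma 2.4, further moves bring $\psi'$ into the class of $\psi$. Both charts are good, so $\psi'=t\psi$ with $t\in T$. The injectivity in Step 1 gives $z'=z$. Then $t$ fixes the orbit $O$ pointwise, so $\psi'(z)=\psi(z)$.

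Lemma 2.1(ii) at this point gives $\psi'=\varphi_f\psi E$, where $E$ consists of half-turns in planes outside $J$. Since $\psi E$ and $\psi'$ are both good, $f\in\mathfrak t$. Since $df(0)$ is a combination of Vey differentials, the direct sum in Lemma 2.2 shows that $f$ is a combination of elliptic functions. One more move of the first kind proves the claim.

*Step 4: the pencil.* Let $P_i$ be the canonical Poisson tensor of the plane $(X_i,Y_i)$. Define
$$P'=\sum_{i=1}^n\lambda_iP_i,\qquad \lambda_i=i+(X_iY_i)^2\quad(i\le k),\qquad \lambda_l=l+q_l(X_l,Y_l)\quad(l>k).$$
Each $P'-\lambda P$ is a sum of bivectors on separate planes, so it is Poisson. The $\lambda_i$ are distinct near $\Lambda$ and independent on a dense open set, and $(X,Y)$ are DN coordinates.

By (1.1), each $dH_j$ is a combination of the $n$ forms $\partial_{X_i}\Phi_i\,dX_i+\partial_{Y_i}\Phi_i\,dY_i$. The tensor $P'$ vanishes on every pair of these forms. Hence $\{H_i,H_j\}'=0$.

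By Step 3, the germ of $P'$ at a point of $\Lambda$ depends only on an ordering of the $k$ hyperbolic planes. These orderings form a covering with $k!$ sheets. On it the germs agree along a compact set, so they define $P'$ on a neighbourhood of that set.

Under non-splitting, label the planes by the $k$ lines $\mathbb R\,dF_i$. By Corollary 2.6 all moves respect the labels, so no covering is needed. $\square$

### 3.2 The polygon obstruction

The next lemma allows focus-focus points.

**Lemma 3.3.** *If the system is separable near $\Lambda$, then $N$ is diagonalizable over $\mathbb C$ and preserves the tangent spaces of the orbits in $\Lambda$. Its restriction to any invariant isotropic subspace has simple spectrum.*

**Proof.** The fields $NX_{H_j}$ annihilate $H$. Their flows therefore preserve $\Lambda$ and the rank of $dH$, so these fields are tangent to the orbits.

Since $N$ is $\omega$-symmetric, its generalized eigenspaces are mutually orthogonal and symplectic. There are $n$ of them, so each is a plane, on which an $\omega$-symmetric operator is scalar. An isotropic subspace meets such a plane in at most a line. $\square$

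**Proof of Theorem 1.3.** Since $\Lambda$ contains an equilibrium, the elliptic functions span $\mathfrak t$, and $T$ acts trivially on $\Lambda$. Height therefore equals dimension, and sufficiency follows from Theorem 1.2.

A two-dimensional orbit $O$ is a plane, so it lifts to any finite covering with the same fan. We may thus assume that the system is separable near $\Lambda$.

In the trivialization $TO=O\times V/V_O$, the restriction of $N$ is a $2\times2$ matrix function $\mathsf F$. In an adapted chart, $O$ is the quadrant $x_1,x_2>0$, and the trivializing frame is $x_1\partial_{x_1},\,x_2\partial_{x_2}$.

By Lemma 3.3 and continuity, $N$ preserves the tangent plane of the closed quadrant and the tangent lines of its axes. Its coordinate entries $N_{21}$ and $N_{12}$ are therefore divisible by $x_2$ and $x_1$ respectively. Hence
$$\mathsf F_{21}=x_1N_{21}/x_2,\qquad \mathsf F_{12}=x_2N_{12}/x_1,$$
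and $\mathsf F$ extends continuously to the closed quadrant. On the side $x_j=0$, the vector $dF_j$ is an eigenvector. The eigenvalues are distinct everywhere and real at the corner, so they are real everywhere.

Let $w_1,\dots,w_p$ be the vectors $dF_j$ that generate the rays of the fan, in cyclic order. Let $\vartheta_j$ be their increasing arguments, with $\vartheta_{j+p}=\vartheta_j+2\pi$. In $O\cong V/V_O$ consider the closed polygon with successive vertices
$$\dots,\ -tw_j,\ -t(w_j+w_{j+1}),\ -tw_{j+1},\ \dots$$
Since $O$ is simply connected, each eigenline of $\mathsf F$ has total rotation zero along it. As $t\to+\infty$, the values of $\mathsf F$ on the polygon converge uniformly to its boundary values on the $p$ sides of $O$.

Along the $j$-th side, one eigenline stays equal to $\mathbb Rw_j$. The other moves from $\mathbb Rw_{j-1}$ to $\mathbb Rw_{j+1}$ without crossing it, so it turns through $\vartheta_{j+1}-\vartheta_{j-1}-\pi$. Summing over the sides gives $0=4\pi-p\pi$. Hence $p=4$. $\square$

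### 3.3 Focus-focus fibres

Let $n=2$. A focus-focus normal form can be written with $x,y\in\mathbb C$ as
$$\psi^*\omega=\operatorname{Re}(dy\wedge dx),\qquad z\circ H\circ\psi=xy,$$
where $z$ is a complex-valued, real-analytic coordinate on the base. Then $\varphi_f$ acts by $(x,y)\mapsto(e^\xi x,e^{-\xi}y)$, with $\xi=2\,\partial f/\partial z$.

If all singular points of $\Lambda$ are focus-focus, then $\Lambda$ is a cycle of $\nu$ spheres joined at these points [Z1, Section 5]. Take normal forms $\psi_j$, $j\in\mathbb Z_\nu$, with base coordinates $z_j$, and extend them by the flows.

Using $R$, arrange that the punctured $x$-axis of $\psi_j$ and the punctured $y$-axis of $\psi_{j+1}$ are the same orbit. Each $2\pi\operatorname{Im}z_j$ generates the group $\Pi$ of functions with trivial time-one flow. So, using complex conjugation, we also arrange that the $\operatorname{Im}z_j$ coincide.

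The maps $\psi_j(1,z_j)$ and $\psi_{j+1}(z_{j+1},1)$ are Lagrangian sections of $H$ through one orbit. By (2.1), there is $S_j\in\mathcal O$ with
$$\psi_{j+1}(z_{j+1},1)=\varphi_{S_j}\psi_j(1,z_j).$$
The *regularized action* is $S=\sum_jS_j$. Following a regular fibre once around the cycle shows that each branch of
$$A=S-\sum_j\operatorname{Re}(z_j\log z_j-z_j) \tag{3.4}$$
satisfies $\varphi_A=\mathrm{id}$.

The link between bi-Lagrangian foliations and special Kähler geometry is noted in [FP]. The invariant of the Ooguri–Vafa elliptic fibration is studied in [Zh].

**Proof of Theorem 1.4.** A connected $d$-fold covering repeats the $z_j$ and multiplies $S$ by $d$, so it does not affect condition 4. It is therefore enough to prove that separability implies 3 and 4, and that $4\Rightarrow3\Rightarrow$ separability, with analytic $P'$ when 4 holds.

*Separability implies 3.* By Lemma 3.3 and continuity, at a focus-focus point $N$ preserves the two complex axes. Write it there as $N_1\oplus N_2$. The field $NX_{\operatorname{Re}z}$ annihilates $xy$, and its linear part gives $(N_1x)y=x(N_2y)$. Thus $N$ is multiplication by a complex number, which is non-real because $N$ has two eigenvalues.

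The eigenvalues are then non-real throughout a connected neighbourhood of $\Lambda$. In particular $\Lambda$ has no one-dimensional orbit, since that would give a real eigenvalue. So all its singular points are focus-focus.

The Nijenhuis torsion of $N$ vanishes, so its two conjugate eigendistributions are involutive. By the Newlander–Nirenberg theorem they define a complex structure. They are $\omega$-orthogonal, so $\omega=\operatorname{Re}\Omega$ with $\Omega$ of type $(2,0)$. Comparing types in $d\omega=0$ gives $d\Omega=0$.

The regular fibres are $N$-invariant, so they are complex tori. Contracting $\Omega$ with a normal variation of such a fibre gives a closed $(1,0)$-form on it. This identifies the tangent plane of the base with the complex line of holomorphic one-forms on the fibre, and makes $dH$ complex-linear along the fibre.

The resulting complex structure on the base extends smoothly to $0$, because it is the quotient structure on $TM/\ker dH$ near a regular point of $\Lambda$. By continuity, $H$ is holomorphic.

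*Condition 3 implies separability.* Let $w$ be a holomorphic coordinate on the base with $w(0)=0$, and let $N$ be multiplication by $\mathrm i+w\circ H$. For real $\lambda$, the tensor $(N-\lambda)P$ corresponds to the closed form $\operatorname{Re}\big(\Omega/(\mathrm i+w-\lambda)\big)$. So $P'=NP$ is Poisson and compatible with $P$. The regular fibres are complex curves, hence $N$-invariant, which gives $\{H_1,H_2\}'=0$.

*Separability implies 4.* We use the complex structures just constructed. The critical points of the holomorphic map $H$ are nondegenerate. The holomorphic version of Vey's theorem gives, at the $j$-th one, holomorphic canonical coordinates with $xy=w_j\circ H$. These are also $C^\infty$ focus-focus normal forms.

By [VN, Lemma 4.1], the base coordinates of two such normal forms have the same imaginary part up to sign. They also have the same real part up to sign and a function flat at $0$.

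Choose signs so that $\operatorname{Im}w_j=\operatorname{Im}z_j$. The $w_j$ are holomorphic with equal imaginary parts, so they all equal one function $w$. By analyticity, $\operatorname{Re}z_{j+1}=\pm\operatorname{Re}z_j$. The sign is positive, because both flows run from the $j$-th point to the next along the orbit joining them. Hence all $z_j$ equal one function $z$. After replacing $w$ by $-\bar w$ if necessary, which does not affect harmonicity, $w-z$ is flat.

The periods of a holomorphic Hamiltonian flow vary holomorphically. By (3.4), $2\,\partial A/\partial w$ is such a period, so $\Delta_wA=0$ away from the origin. The operator $\Delta_w-\Delta_z$ has flat coefficients, and the derivatives of $A$ grow at most like powers of $1/|z|$. Therefore the analytic function $\Delta_zS=\Delta_zA$ is flat, and so it vanishes.

*Condition 4 implies 3, analytically.* Compose the $\psi_j$ with flows so that all the $S_j$ vanish except one, which equals $S$. Along $\Lambda$, the transition from $\psi_j$ to $\psi_{j+1}$ is
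$$(x,y)\mapsto\big(x^2y\,e^{-\xi},\ e^{\xi}/x\big),\qquad \xi=2\,\frac{\partial S_j}{\partial z}(xy).$$
It is holomorphic because $S_j$ is harmonic. It preserves the real part of $dy\wedge dx$, and hence $dy\wedge dx$ itself. This gives 3 with real-analytic data, so the tensor $P'$ constructed above is analytic. $\square$

## 4 Examples

### 4.1 Fibres with one compact orbit

A nondegenerate fibre containing exactly one compact orbit is non-splitting. If it has no focus-focus points, Theorem 1.2 applies without a covering. This includes the saddle-saddle fibres with one equilibrium that occur in the Kovalevskaya top and in the Goryachev–Chaplygin–Sretenskii case [KO, Example 1.15].

### 4.2 A saddle fibre that cannot be separated

On the two-torus with form $d\phi\wedge d\theta$, let $f=\sin\theta\sin\phi$. Its zero set $\Gamma$ is a graph with four saddles. The circle-valued function $h=\arg(\cos\theta+\mathrm i\cos\phi)$ is analytic near $\Gamma$, and
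$$X_fh=\frac{\cos^2\theta\sin^2\phi+\cos^2\phi\sin^2\theta}{\cos^2\theta+\cos^2\phi}.$$
So $h$ increases strictly along each edge, by $\pi/2$ in total. At the saddles, $h\equiv\pi/4$ modulo $\pi/2$.

In the product of three copies of the torus, near $\Gamma^3$, take
$$M=\{f_1+f_2+f_3=0,\ \ h_1+h_2+h_3=0\},\qquad H=(f_1,f_2).$$
The compact fibre $H^{-1}(0)=M\cap\Gamma^3$ contains no triple of saddles. Near this fibre, $M$ is therefore a cross-section of the flow of $f_1+f_2+f_3$ in its zero level. So $M$ is symplectic there, and $H$ is integrable.

Each point of the fibre has at least one factor that is not a saddle. The flow identifies $M$ near that point with the product of the other two factors. Hence the fibre is nondegenerate and has no focus-focus points.

Its two-dimensional orbits are the sections of cubes $(0,\pi/2)^3$ by the planes $t_1+t_2+t_3=\pi/4$, $3\pi/4$ or $5\pi/4$. These are triangles and hexagons, with equilibria as corners. By Theorem 1.3, the system is not virtually separable near any component of this fibre.

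### 4.3 The spherical pendulum

The unstable equilibrium of the spherical pendulum lies on a focus-focus fibre with one pinch point. In normalized units, with $z=j_1+\mathrm ij_2$, Dullin [Du] computed
$$S=\text{(linear terms)}+\tfrac3{32}\,(j_1^2+3j_2^2)+O(|z|^3).$$
Thus $\Delta S(0)=3/4$, and Theorem 1.4 gives the following.

**Corollary 4.1.** *The spherical pendulum is not virtually separable near its pinched torus.*

The pendulum does separate in spherical coordinates, but these are singular at the equilibrium. The corollary shows that no other choice of pencil avoids such a degeneration. For every smooth compatible $P'$ near the pinched torus with $\{H_1,H_2\}'=0$, the eigenvalues of $N$ collide somewhere on that fibre.
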